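\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\sfT}{\mathsf T}
\DeclareMathOperator{\eqdet}{eqdet}

\title{Totally equimodular matrices of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the classification of thick te-interlaces by Choi and Vall\'ee to a classification of all totally equimodular matrices, with no assumption on rank, shape, or zero pattern.
These matrices are assembled by $1$-sums and $2$-sums from five basic classes and the row submatrices of three sporadic matrices.
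It follows that total equimodularity can be recognized in polynomial time, which answers a question of Chervet, Grappe, and Robert.
\end{abstract}
\maketitle

\section{Introduction}

A rational matrix is \emph{totally equimodular} if, for each linearly independent set of its rows, all nonzero maximal minors have the same absolute value.
Examples are the totally unimodular matrices and the edge-vertex incidence matrices of graphs~\cite{CGLPW}.
Chervet, Grappe, and Robert showed that $A$ is totally equimodular exactly when $\{x:Ax\leq b\}$ is a box-TDI polyhedron for every rational~$b$, and they asked whether this property can be recognized in polynomial time~\cite[Corollary~8 and Open Problem~1]{CGR}.
For total unimodularity, such an algorithm comes from Seymour's decomposition theorem~\cite{Seymour,Schrijver}.

So far, the structure is known only in full row rank.
Chervet, Grappe, and Vall\'ee~\cite{CGV} split the rows of such a matrix into blocks of four types.
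Choi and Vall\'ee~\cite{CV} determined the blocks called \emph{thick te-interlaces}, which correspond to Truemper's complement minimally non-totally unimodular matrices~\cite{Truemper80}.
Using an excluded-minor theorem from~\cite{MOOW}, they proved that there are just two square ones: a Hadamard matrix $H_4$ of order~$4$ and the matrix $H_6$ below.
Grappe and Vall\'ee~\cite{GV} then gave a polynomial recognition algorithm for matrices of full row rank.
They record that both recognition and the existence of a decomposition theorem, asked for in~\cite[Section~3.2]{CGV}, remain open in general.
We solve both problems.

We begin by extending the theorem of Choi and Vall\'ee to $\pm1$ matrices of any shape and rank.
Matrices are \emph{equivalent} if they differ by permutations and sign changes of rows and columns.
A $\pm1$ matrix is \emph{thin} if, for every $k\geq1$, its minors of order $k$ lie in $\{0,\pm2^{k-1}\}$.
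Thin matrices are the $\pm1$ form of the complement totally unimodular matrices, for which Truemper gave a construction~\cite{Truemper92}.
Let $S_8$ be the $8\times4$ matrix of all $\pm1$ rows with first entry~$1$.
Writing $\pm$ for $\pm1$, put
$$
H_6=\begin{bmatrix}
+&+&+&+&+&+\\
+&-&-&+&+&+\\
+&+&-&-&+&+\\
+&+&+&-&-&+\\
+&+&+&+&-&-\\
+&-&+&+&+&-
\end{bmatrix},
$$
$$
S_9=\left[\begin{array}{cccccc}
\multicolumn{6}{c}{H_6}\\ \hline
+&-&+&+&+&+\\
+&+&+&-&+&+\\
+&-&-&-&+&+
\end{array}\right],
\qquad
S_{10}=\left[\begin{array}{cccccc}
\multicolumn{6}{c}{H_6}\\ \hline
+&-&+&+&+&+\\
+&+&+&-&+&+\\
+&-&+&+&-&-\\
+&+&+&-&-&-
\end{array}\right].
$$

\begin{theorem}\label{thm:sign}
A $\pm1$ matrix with no parallel rows and no parallel columns is totally equimodular if and only if it is thin or is equivalent to a row submatrix of $S_8$, $S_9$, or $S_{10}$.
\end{theorem}

Now we allow zero entries.
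Scaling rows does not affect total equimodularity, and it turns every totally equimodular matrix into a $0,\pm1$ matrix.
A \emph{line} is a row or a column.
The \emph{support graph} joins a row to a column when their common entry is nonzero.
A \emph{separation} of $A$ is a way of writing, after permutations,
\begin{equation}\label{eq:sep}
A=\begin{bmatrix}A_1&0\\ vu^{\sfT}&A_2\end{bmatrix},
\end{equation}
where each $A_i$ has at least two lines; it may have no rows or no columns.
We call $A$ \emph{irreducible} if its support graph is connected and it has no separation.
Proposition~\ref{prop:sum} reduces total equimodularity to the irreducible case, which is settled by our main theorem.

\begin{theorem}\label{thm:main}
An irreducible $0,\pm1$ matrix is totally equimodular if and only if it is equivalent to one of the following:
\begin{enumerate}
\item a totally unimodular matrix;
\item a matrix with two nonzero entries in each row;
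\item a tetrahedral matrix;
\item a necklace matrix;
\item a thin matrix;
\item a row submatrix of $S_8$, $S_9$, or $S_{10}$.
\end{enumerate}
\end{theorem}

Classes (3) and (4) are defined in Section~\ref{sec:necklaces}.
A tetrahedral matrix is the incidence matrix of a signed graph, subject to a parity condition, together with one row having four nonzero entries.
A necklace matrix is built from two-terminal graphs that are held together by a single thin matrix.
Each class can be tested efficiently.

\begin{corollary}\label{cor:recognition}
There is a polynomial-time algorithm that decides whether an arbitrary rational matrix is totally equimodular.
\end{corollary}

The proof starts from a minimally non-totally unimodular submatrix.
In Section~\ref{sec:laces}, we show that, in an irreducible totally equimodular matrix with a zero entry, its rows vanish outside its columns.
In Section~\ref{sec:graph}, we show that the rest of the matrix is then a graph attached to this submatrix.
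The possible attachments are determined in Section~\ref{sec:necklaces}, and the proofs are completed in Section~\ref{sec:proof}.
The theorem of Choi and Vall\'ee is an ingredient in the proof of Theorem~\ref{thm:sign}; we do not reprove it.

\section{Laces and separations}\label{sec:laces}

We write $A[I,J]$ for the submatrix with rows $I$ and columns $J$, and $e_j$ for the unit vector of column~$j$.
The \emph{weight} of a row is its number of nonzero entries, and the row is \emph{even} or \emph{odd} according to its weight.
If $A$ is totally equimodular and $I$ is an independent set of rows, then $\eqdet(I)$ is the absolute value of its nonzero maximal minors, with $\eqdet(\emptyset)=1$.

Total equimodularity passes to submatrices and to equivalent matrices.
It is also preserved by \emph{pivoting}, that is, by taking the Schur complement of a nonsingular submatrix $A[I,J]$; compare~\cite[Section~3.1]{CGV}.
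Indeed, the minors of the Schur complement are the minors of $A$ containing $A[I,J]$, divided by $\pm\det A[I,J]$.
Suppose that $c_0,w_1,c_1,\ldots,w_m,c_m$ is an induced path in the support graph of a $0,\pm1$ matrix, where the $c_i$ are rows.
Pivoting on $c_1,\ldots,c_m$ and $w_1,\ldots,w_m$ replaces $c_0$ by a row $c_0\pm c_1\pm\cdots\pm c_m$, and does not change the rows that vanish on all~$w_i$.
We call this \emph{contracting} the path.

Two $0,\pm1$ rows \emph{clash} if they have a $2\times2$ minor equal to~$\pm2$.
In a totally equimodular matrix, clashing rows have the same support, since otherwise they also have a minor~$\pm1$.

A row $r$ of a totally equimodular $0,\pm1$ matrix is \emph{free} if $\eqdet(I+r)=\eqdet(I)$ whenever $r\notin I$ and $I+r$ is independent.
A block diagonal matrix is totally equimodular exactly when its blocks are, and its free rows are those of its blocks.
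Separations behave as follows.

\begin{proposition}\label{prop:sum}
Let $A$ be a $0,\pm1$ matrix with connected support graph and a separation~\eqref{eq:sep}, where $u$ and $v$ are $0,\pm1$ vectors.
Put $A'=\left[\begin{smallmatrix}A_1\\u^{\sfT}\end{smallmatrix}\right]$ and $A''=[\,v\mid A_2\,]$.
\begin{enumerate}
\item If $A_2$ has no columns, then $A$ is totally equimodular if and only if $A'$ is.
Its free rows are the signed copies of the free rows of~$A'$.
\item Otherwise, $A$ is totally equimodular if and only if $A'$ and $A''$ are and $u$ is free in~$A'$.
A row of $A$ is then free if and only if the corresponding row of $A'$ or $A''$ is free.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), the matrix $A$ arises from $A'$ by repeating a row up to sign.
In (2), connectivity shows that $A'$, $A''$, and $\left[\begin{smallmatrix}A_1&0\\u^{\sfT}&1\end{smallmatrix}\right]$ are equivalent to submatrices of~$A$.
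If $I+u$ is independent in $A'$, then these rows of the last matrix have maximal minors $\pm\eqdet(I+u)$ and $\pm\eqdet(I)$.
This proves necessity.

Conversely, consider a nonzero minor with rows $I_1\cup I_2$ and columns $J_1\cup J_2$, split according to~\eqref{eq:sep}.
Then $|J_1|-|I_1|$ is $0$ or $1$, and the minor is respectively
$$
\pm\det A'[I_1,J_1]\det A''[I_2,J_2]
\quad\text{or}\quad
\pm\det A'[I_1+u,J_1]\det A''[I_2,J_2+v].
$$
As $u$ is free, its absolute value is $\eqdet_{A'}(I_1)\eqdet_{A''}(I_2)$ in both cases.
This proves sufficiency, and shows that free rows of the parts are free in~$A$.
Finally, a free row remains free in every submatrix.
\end{proof}

An irreducible matrix that is not totally unimodular has at least four lines.
Hence it has no parallel rows, no parallel columns, and no line with fewer than two nonzero entries.

We use Camion's theorem~\cite{Camion} in the following form.
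If a $0,\pm1$ matrix $V$ is minimally non-totally unimodular, then it is square,
\begin{equation}\label{eq:camion}
\det V=\pm2,\qquad\text{all entries of $V^{-1}$ are }\pm\tfrac12,
\end{equation}
and each line of $V$ has an even number of nonzero entries.
Thus all cofactors are~$\pm1$, and the only dependency over $\F_2$ among the rows, or among the columns, involves all of them.
A \emph{lace} of $A$ is the row set of such a submatrix.
In a totally equimodular matrix these are the te-laces of~\cite{CGV}, including those of size two.

\begin{lemma}\label{lem:columns}
Let $A$ be a totally equimodular integer matrix, and let $V=A[L,C]$ be a minimally non-totally unimodular $0,\pm1$ submatrix.
\begin{enumerate}
\item On $L$, every column of $A$ is zero or equal, up to sign, to a column of~$V$.
\item Let $j\in C$ and $j'\notin C$ be columns that are equal on~$L$.
A row $c$ with $|c_j-c_{j'}|=1$ vanishes on $C-j$.
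\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eqdet(L)=2$.
All proper subsets of $L$ have equideterminant one, so they are totally unimodular.
A column that is nonzero on $L$ can replace some column of $V$ so that the result is nonsingular.
The result is again minimally non-totally unimodular, and so its rows are even.
Hence the two exchanged columns have the same support in~$L$.
If $|L|\geq3$, they agree up to sign, as no two rows of $L$ clash.
If $|L|=2$, every vector in $\{\pm1\}^2$ is a column of $V$ up to sign.
This proves~(1).

For $a\in L$, let $\varepsilon\in\{\pm1\}^C$ be column $a$ of $2V^{-1}$, signed so that $\varepsilon_j=1$, and put $\lambda_a=\sum_{i\in C-j}c_i\varepsilon_i$.
Up to sign, the consecutive integers $c_j+\lambda_a$ and $c_{j'}+\lambda_a$ are maximal minors of $L-a+c$.
Hence one of them is zero.
The parity of $\lambda_a$ does not depend on~$a$, so $\lambda_a$ has a constant value~$\lambda$.
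The vector $(-\lambda,(c_i)_{i\in C-j})$ is then orthogonal to all columns of $V^{-1}$, and is therefore zero.
\end{proof}

Call $A$ \emph{closed} if, for each minimally non-totally unimodular submatrix $A[L,C]$, the rows of $L$ vanish outside~$C$.
The next proof uses the familiar alternative between a separation and a shortest connecting path, as in~\cite{Truemper92}.

\begin{proposition}\label{prop:closed}
An irreducible totally equimodular $0,\pm1$ matrix is closed or has no zero entry.
\end{proposition}
\begin{proof}
Suppose that $A[L,C]$ shows that $A$ is not closed.
By Lemma~\ref{lem:columns}, after sign changes, the set $J$ of columns that are nonzero on $L$ splits into classes $J_1,\ldots,J_{|L|}$ of columns equal on~$L$, with $|J_1|\geq2$.
Call a row \emph{split} if it is not constant on~$J_1$, and \emph{outer} if it is nonzero on $J\setminus J_1$.

Delete $J$ from the support graph.
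If no outer row can be reached from a split row, then $J_1$ and all lines reachable from split rows form the block $A_1$ of a separation.
So there is a shortest path, possibly trivial, from a split row $c_0$ to an outer row.
Only its first row is split, and only its last row is outer.
Contracting it gives an outer row that differs from $c_0$ by a constant on~$J_1$.
By Lemma~\ref{lem:columns}(2), applied with suitable representatives of the classes, no two entries of $c_0$ on $J_1$ differ by one.
Hence two of them are $1$ and~$-1$.

Thus $c_0$ clashes with each row of $L$ that is nonzero on~$J_1$.
There are at least two such rows, and they are equal modulo two.
So $|L|=2$, and $c_0$ has support~$J$.
Let $I$ be the set of all rows with support~$J$.
The $\pm1$ matrix $A[I,J]$ has at least three parallel classes of columns, say $T_1,T_2,T_3,\ldots$.

A $0,\pm1$ row whose support meets two of these classes clashes with a row of~$I$.
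Hence each row outside $I$ meets at most one class.
Suppose that two classes are joined by a path in the support graph avoiding~$I$, and take a shortest one.
Its inner columns lie outside $J$, and only its first and last rows meet~$J$.
Contracting the subpath between these rows gives a row meeting exactly two classes.
This row clashes with a row of $I$ but has a different support, a contradiction.

Therefore $T_i$, together with the lines reachable from it while avoiding~$I$, forms a block $A_1$ as in~\eqref{eq:sep}.
By irreducibility, this block is a single line.
So no row outside $I$ meets~$J$, and connectivity gives $A=A[I,J]$.
\end{proof}

\section{The graph of a lace}\label{sec:graph}

In this section, $A$ is a closed irreducible totally equimodular $0,\pm1$ matrix that is not totally unimodular.
For a lace~$L$, let $C(L)$ be the union of the supports of its rows.
Then $L$ is a basis of $\R^{C(L)}$, its rows are even, and they sum to zero modulo two.
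As in~\cite[Section~3.1]{GV}, we detect laces by working over~$\F_2$.

\begin{lemma}\label{lem:mod2}
The following statements hold.
\begin{enumerate}
\item If the rows of $A[I,J]$ are independent over $\R$ and minimally dependent over~$\F_2$, then $I$ is a lace and $C(I)\subseteq J$.
\item Distinct laces in an independent set $I$ have disjoint column sets.
If there are $\ell$ of them, then $\eqdet(I)=2^\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the matrix $A[I,J]$ is not totally unimodular, so there is a lace $L\subseteq I$ with $C(L)\subseteq J$.
As $L$ is dependent over~$\F_2$, we have $L=I$.

Let $L,L'\subseteq I$ be laces whose column sets $C,C'$ meet.
Independence gives $|L\cup L'|\leq|C\cup C'|$, so $|L\cap L'|\geq|C\cap C'|$.
Hence $L\cap L'$ spans $\R^{C\cap C'}$, which contains a unit vector.
By~\eqref{eq:camion}, this forces $L=L\cap L'=L'$.
A nonsingular submatrix $A[I,J]$ is therefore block triangular, with one diagonal block for each lace and a totally unimodular remainder.
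\end{proof}

Fix a lace~$L$, put $C=C(L)$, and let $Q$ be the set of the other columns.
A \emph{terminal} is a vector $\frac12\sum_{a\in L}\pm a$.
By~\eqref{eq:camion}, each $e_j$ with $j\in C$ is a terminal.
Two terminals differ by an integer combination of~$L$, so all terminals are integer vectors with odd coordinate sum.

\begin{lemma}\label{lem:terminal}
Let $p$ be a row of $A$.
\begin{enumerate}
\item If $p$ has an entry $\pm1$ in~$Q$, then $p|_C$ is zero or a terminal.
The same holds in any totally equimodular integer matrix containing the rows~$L$.
\item If $p$ vanishes on~$Q$, then $p$ is a terminal, or $p=u-u'$ for terminals $u\neq\pm u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p|_C=\sum_{a\in L}\lambda_aa$.
By~\eqref{eq:camion}, the numbers $2\lambda_a$ are integers of the same parity.
The minor of $L-a+p$ on $C$ is $\pm2\lambda_a$.
In~(1), these rows also have a maximal minor~$\pm1$, so $|2\lambda_a|\leq1$, as required.
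In~(2), every lace in $L-a+p$ contains~$p$, so $|2\lambda_a|\leq2$ by Lemma~\ref{lem:mod2}.
If $p$ is not a terminal, then $\lambda$ is a $0,\pm1$ vector.
Its support is neither empty nor~$L$, because $p$ is nonzero modulo two.
\end{proof}

A \emph{detour} is a set $P$ of rows outside $L$ which, up to signs of rows and of columns in~$Q$, is either a single row $u-u'$ or a sequence
\begin{equation}\label{eq:detour}
u-e_{w_1},\quad e_{w_1}-e_{w_2},\quad\ldots,\quad e_{w_m}-u'.
\end{equation}
Here $u\neq\pm u'$ are terminals, and the \emph{inner vertices} $w_i\in Q$ are distinct.
We have $u-u'=\sum_{a\in D(P)}\pm a$ for a nonempty proper subset $D(P)$ of~$L$.
Put
$$
L_P=P\cup(L\setminus D(P)).
$$

\begin{lemma}\label{lem:detour}
If a set $P$ of rows has the form of a detour on a set of columns $J\supseteq C$, then $P$ is a detour and $L_P$ is a lace.
\end{lemma}
\begin{proof}
On~$J$, the only real dependency of $P\cup L$, up to scaling, has support $P\cup D(P)$.
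The dependencies over $\F_2$ are $L$, $P\cup D(P)$, and $L_P$.
By Lemma~\ref{lem:mod2}, $L_P$ is a lace whose rows vanish outside~$J$.
\end{proof}

We define a graph $G$ whose vertices are the columns in $Q$ and the terminals, with $u$ and $-u$ identified.
Let $p$ be a row that is nonzero on~$Q$.
Its \emph{ends} are the columns of $Q$ in its support, together with the terminal $p|_C$ if $p|_C\neq0$.
The rows with exactly two ends are the edges of~$G$.

A subgraph containing all terminals is \emph{anchored} if, after any one vertex is deleted, each remaining vertex is joined to a terminal.
Let $T$ be a set of at least two vertices in an anchored subgraph, with at most one terminal.
By Menger's theorem, there are two disjoint paths from $T$ to the terminals, each meeting $T$ only at its start and the terminals only at its end.
If $T$ contains a terminal, we can take it to be one of the two paths.
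We say that such paths \emph{anchor}~$T$.

\begin{proposition}\label{prop:graph}
Every row that is nonzero on $Q$ is an edge of~$G$, and $G$ is anchored.
\end{proposition}
\begin{proof}
The terminals alone form an anchored subgraph.
Let $G'$ be a maximal one.

We claim that a row $p$ with two ends in $G'$ has no third end.
Otherwise, anchor the set of its ends in~$G'$, and pivot on the edges and nonterminal vertices of the two paths.
This leaves $L$ unchanged.
The row $p$ becomes a row whose restriction to $C$ is $\pm u\pm u'$, for terminals $u\neq\pm u'$.
It still has an entry $\pm1$ at a third end, which lies in~$Q$.
This contradicts Lemma~\ref{lem:terminal}(1).

Suppose that $Q'=Q\setminus V(G')$ is nonempty.
Take a component of the support graph induced by $Q'$ and the rows meeting~$Q'$.
By the claim, each of its rows has at most one end in~$G'$.
At least two different ends in $G'$ occur, since otherwise the component is the block $A_2$ of a separation.
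In the component, take a shortest path $c_0,w_1,\ldots,w_m,c_m$ between rows with different ends $x,x'$ in~$G'$.
Its inner rows have no end in~$G'$.

Anchor $\{x,x'\}$.
The edges of the two paths, together with $c_0,\ldots,c_m$, have the form of a detour on the columns $C\cup(Q\setminus Q')\cup\{w_1,\ldots,w_m\}$.
By Lemma~\ref{lem:detour}, the $c_i$ are edges of~$G$.
Adding them to $G'$ gives a larger anchored subgraph, a contradiction.
Hence $Q'=\emptyset$.
No row has weight one, so the claim completes the proof.
\end{proof}

\begin{corollary}\label{cor:rows}
For every lace~$L$, the following statements hold.
\begin{enumerate}
\item A row with two nonzero entries outside $C(L)$ has weight two.
\item Every odd row is a terminal, and so vanishes outside~$C(L)$.
\item Every even row lies in $L$ or in a detour, and so lies in a lace.
\end{enumerate}
In particular, the free rows of $A$ are its odd rows.
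\end{corollary}
\begin{proof}
The edges of $G$ are even, and anchoring the ends of an edge places it in a detour.
So (1)--(3) follow from Proposition~\ref{prop:graph} and Lemmas~\ref{lem:terminal} and~\ref{lem:detour}.
By Lemma~\ref{lem:mod2}(2), a row is free exactly when it lies in no lace.
\end{proof}

For a detour~$P$, put $Z(P)=C\setminus C(L_P)$.
The rows of $L_P$ vanish on~$Z(P)$.

\begin{lemma}\label{lem:path}
We can write $D(P)=\{a_1,\ldots,a_d\}$ and $Z(P)=\{z_1,\ldots,z_{d-1}\}$ so that $a_i$ and $a_{i+1}$ are the only rows of $L$ that are nonzero at~$z_i$.
The rows $a_2,\ldots,a_{d-1}$ have weight two.
\end{lemma}
\begin{proof}
Write $D=D(P)$ and $Z=Z(P)$.
The set $C(L_P)$ has $|P|+|L|-|D|$ elements, of which $|P|-1$ lie in~$Q$.
Hence $|Z|=|D|-1$, and we may assume that $|D|\geq2$.
The totally unimodular matrix $A[D,Z]$ has rank~$|Z|$.
Since $u-u'$ vanishes on~$Z$, its rows have a dependency with full support.
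So they are minimally dependent over~$\R$, and hence over~$\F_2$.

By Corollary~\ref{cor:rows} for~$L_P$, each row of $D$ has one or two nonzero entries in~$Z$, and has weight two in the second case.
View these rows as edges on $Z\cup\{*\}$, joining a single nonzero entry to~$*$.
They form a cycle with $|Z|+1$ edges, which therefore passes through every vertex.
\end{proof}

\section{Tetrahedral matrices and necklaces}\label{sec:necklaces}

We first define the two new classes and prove that they are totally equimodular.
Let $A$ be a $0,\pm1$ matrix in which one row is $h=\sum_{j\in T}e_j$, with $|T|=4$, and all other rows have weight two.
View these other rows as the edges of a graph on the columns.
We call $A$ \emph{tetrahedral} if, for each path with distinct ends $j,j'\in T$ and no inner vertex in~$T$, some $\pm1$ combination of its edges equals $e_j+e_{j'}$.

\begin{lemma}\label{lem:easy}
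Tetrahedral matrices, and $0,\pm1$ matrices whose rows have weight two, are totally equimodular.
\end{lemma}
\begin{proof}
By Cramer's rule and basis exchange, it suffices to show that the kernel of each $k\times(k+1)$ submatrix of rank $k$ is spanned by a $0,\pm1$ vector.
The kernel of its rows other than $h$ has a basis of $0,\pm1$ vectors whose supports are distinct components of the graph formed by these rows.
If this basis has one element, we are done.
Otherwise it is $\{f,f'\}$, and the required kernel is spanned by $(h\cdot f')f-(h\cdot f)f'$.
If the support of $f$ contains two vertices of~$T$, then $f$ takes both signs on~$T$.
Hence $|h\cdot f|\leq1$, unless the support contains~$T$, in which case $h\cdot f'=0$.
The same holds for~$f'$, and the result follows.
\end{proof}

A \emph{necklace} consists of disjoint connected simple graphs $G_1,\ldots,G_q$, two distinct vertices $s_i,t_i$ of each~$G_i$, called \emph{poles}, and a set $X\subseteq\prod_iV(G_i)$ of \emph{points}.
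We require that each point has at most one coordinate that is not a pole, and that each vertex $v$ that is not a pole is a coordinate of exactly one point~$x^v$.
The \emph{color} of $v$ is the list of the other coordinates of~$x^v$.
An edge is \emph{bichromatic} if its ends are not poles and have different colors.
A \emph{route} of $G_i$ is a path from $s_i$ to~$t_i$.

Choose an induced route $R_i$ in each~$G_i$.
Let $X^*$ consist of the points in $\prod_iV(R_i)$, together with all tuples obtained from a point~$x^w$, where $w\in V(G_i)\setminus V(R_i)$, by replacing $w$ with a neighbor on~$R_i$.
Let $H^*$ be the matrix with a row for each $x\in X^*$ and a column for each edge $e$ of each~$R_i$.
Its entry is $1$ if $e$ precedes $x_i$ on~$R_i$, and $-1$ otherwise.
We consider two conditions.
\begin{enumerate}
\item[(N1)] Each bichromatic edge of $G_i$ has an end on every route of~$G_i$.
\item[(N2)] The matrix $H^*$ is thin.
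\end{enumerate}

In the real vector space with the vertices as a basis, identify an edge $vv'$ with $v-v'$, in either orientation, and a tuple $x$ with
$$
\sum_{i=1}^q\Bigl(x_i-\frac{s_i+t_i}2\Bigr).
$$
These vectors lie in the span $\cE$ of the edges.
Suppose that some of the points form a basis of~$\cE$.
The matrix whose rows express the edges and the remaining points in this basis \emph{represents} the necklace.
It is a \emph{necklace matrix} if (N1) and (N2) hold for some choice of induced routes.
For example, a minimally non-totally unimodular $0,\pm1$ matrix $V$ is a necklace matrix in which each $G_i$ is an edge and $H^*=2V^{-1}$.

\begin{proposition}\label{prop:sufficient}
Every necklace matrix is totally equimodular.
\end{proposition}
\begin{proof}
An independent set of rows consists of a forest $F$ and some points.
Each of its maximal minors is, up to sign, the determinant of $F$ together with a set of points.
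So it suffices to show that all bases of $\cE/\langle F\rangle$ formed by points have the same absolute determinant.
This quotient consists of the vectors indexed by the components of~$F$, including isolated vertices, that have sum zero on each~$G_i$.

Call a component \emph{plain} if it has no pole and only one color.
The points $x^v$ with $v$ in a plain component $Y$ have the same image, and no other point has a nonzero coordinate at~$Y$.
So every basis contains this image, and we may discard these points and this coordinate.
Now absorb the plain components into the others, so that each $G_i$ is partitioned into connected parts, each containing exactly one component that is not plain.
This does not change the coordinates of the remaining points.

Each part contains a pole or a bichromatic edge, so it meets every route by~(N1).
Hence, in the graph obtained by shrinking the parts of~$G_i$, a shortest path between the parts of the poles contains all vertices.
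That graph is therefore a path $Y_0,\ldots,Y_l$, where $l\geq0$, $s_i\in Y_0$, and $t_i\in Y_l$.
The vectors $Y_j-Y_{j-1}$, for all $i$ and~$j$, form a basis in which every point is half of a $\pm1$ vector.
By~(N2), it is enough to show that these $\pm1$ vectors are rows of~$H^*$ restricted to a fixed set of columns.

For $j<l$, let $\mu_j$ be the maximal subpath of $R_i$ inside $Y_j$ that ends just before the first visit to~$Y_{j+1}$.
Let $\mu_l$ be the maximal subpath inside $Y_l$ that ends at~$t_i$.
These subpaths occur in order, $\mu_0$ starts at~$s_i$, and $\mu_j$ is entered from $Y_{j-1}$ for $j\geq1$.
Take as columns the edges leaving $\mu_0,\ldots,\mu_{l-1}$.

The poles lie in $\mu_0$ and~$\mu_l$, so we need only consider a point $x^v$ with $v\in Y_j\setminus V(\mu_j)$.
Take a path in $Y_j$ from $v$ to~$\mu_j$, and let $w$ be its last vertex before reaching~$\mu_j$.
Some route meets $Y_j$ only in~$\mu_j$.
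Hence, by~(N1), $w$ is not a pole and has the color of~$v$.
Also $w\notin V(R_i)$, because $R_i$ is induced and $\mu_j$ is maximal.
Replacing $w$ in $x^w$ by its neighbor on $\mu_j$ gives the required element of~$X^*$.
\end{proof}

For the rest of this section, $A$ is as in Section~\ref{sec:graph} and has a row of weight at least three.
By Corollary~\ref{cor:rows}, we can choose the lace $L$ so that
\begin{equation}\label{eq:choice}
\text{$A$ has an odd row, or $L$ contains a row of weight at least four.}
\end{equation}

A \emph{hinge} is a column lying in $Z(P)$ for some detour~$P$.
Odd rows vanish on all hinges, by Corollary~\ref{cor:rows} for the laces~$L_P$.
Let $\Gamma$ be the graph on $L$ in which each hinge joins the two rows where it is nonzero.
By Lemma~\ref{lem:path}, each $D(P)$ is a path of $\Gamma$ with edge set~$Z(P)$.

The graph $\Gamma$ is a forest.
Indeed, the columns of a cycle sum to zero modulo two on~$L$, so they are all of~$C$.
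Then there is no odd row and all rows of $L$ have weight two, contrary to~\eqref{eq:choice}.
We may therefore sign the rows of $L$ so that each hinge has one entry $1$ and one entry $-1$ on~$L$.
The entry of $\sum_a\lambda_aa$ at a hinge $aa'$ is then $\pm(\lambda_a-\lambda_{a'})$.
In particular, the terminals of a detour satisfy
\begin{equation}\label{eq:sum}
u-u'=\pm\sum_{a\in D(P)}a.
\end{equation}

Borrowing Tutte's term, we call a component of~$G[Q]$, together with all edges meeting it, a \emph{bridge}.

\begin{lemma}\label{lem:bridge}
The rows and columns of a bridge $B$ can be signed so that its edges have the form $e_w-e_{w'}$ or $e_w-u$.
The terminals $u$ that occur, called its \emph{attachments}, then have the following properties.
\begin{enumerate}
\item They are pairwise nonparallel, and their coordinate vectors in the basis $L$ form a chain $u_0<\cdots<u_r$ with $r\geq1$.
The support $D_B\subseteq L$ of $u_r-u_0$ equals $D(P)$ for a detour~$P$, and each $u_l-u_0$ is the sum of an end segment of the path~$D_B$.
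\item At a hinge with no end in~$D_B$, all attachments vanish.
\item If a hinge $z$ has exactly one end in~$D_B$, then one of $u_0,u_r$ is $\pm e_z$, and all other attachments vanish at~$z$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, there are no detours with $D(P')=L\setminus D(P)$.
Otherwise, only two columns of $C$ lie outside $Z(P)\cup Z(P')$.
An odd row would then have weight one, and Lemma~\ref{lem:path} shows that each row of $L$ has weight at most three.
This contradicts~\eqref{eq:choice}.

Choose the signs so that the edges of a spanning tree of $B\cap G[Q]$, and the edges with a terminal end, have the stated form.
Suppose that another edge is $\pm(e_w+e_{w'})$, or that two attachments are opposite.
Then $B$ has a cycle, through at most one terminal, with no vanishing $\pm1$ combination of its edges.
Anchor its vertex set.
Its two arcs give detours with sums $u-u'$ and $u+u'$.
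These have complementary supports in~$L$, which is impossible.

There are at least two attachments because $G$ is anchored.
Any two are joined by a detour in~$B$, so they are comparable by~\eqref{eq:sum}.
For $0<l<r$, the supports of $u_l-u_0$ and $u_r-u_l$ are paths of $\Gamma$ that partition~$D_B$.
This proves~(1).

Let $z$ be a hinge that is not an edge of~$D_B$.
Then $z\in Z(P)$ for a detour $P$ outside~$B$, and $C(L_P)$ misses both $z$ and the columns of~$B$.
By Corollary~\ref{cor:rows}(1), applied to $L_P$ and a row $e_w-u$, an attachment that is nonzero at $z$ equals~$\pm e_z$.
So at most one attachment is nonzero at~$z$.
In~(2) all attachments have the same entry at~$z$, while in~(3) the entries of $u_0$ and $u_r$ differ.
Both statements follow.
\end{proof}

\begin{proposition}\label{prop:tetra}
If $\Gamma$ has a vertex of degree at least three, then $A$ is equivalent to a tetrahedral matrix.
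\end{proposition}
\begin{proof}
Let $z_1,z_2,z_3$ be hinges at $h\in L$, and let $P_i$ be any detour with $z_i\in Z(P_i)$.
By Lemma~\ref{lem:path}, $h$ is not an inner vertex of any path $D(P)$.
So the $P_i$ are distinct, no two lie in the same bridge, and the paths $D(P_i)$ meet only in~$h$.
The vector $c_i=\sum_{a\in D(P_i)}a$ vanishes at $z_i$ and agrees with $h$ at the other two hinges.

Restrict $P_1\cup P_2\cup P_3$ to $z_1,z_2,z_3$ and the inner vertices of the~$P_i$.
The resulting square matrix has determinant $\pm\det(c_i(z_j))=\pm2$, and its only row dependency over $\F_2$ involves all rows.
By Lemma~\ref{lem:mod2}, these rows form a lace and vanish on all other columns.
As the rows of $P_i$ are even and vanish at~$z_i$, they have weight two.
Moreover, $c_1+c_2+c_3$ is zero modulo two, so the three paths $D(P_i)$ cover~$L$.

Thus $\Gamma$ is a tree with three legs, and exactly one column of $C$ is not a hinge.
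It follows that there is no odd row.
Since the rows of $L$ are even, $h$ has weight four and the others have weight two.
In particular, the sum of a path of $\Gamma-h$ has at most two nonzero entries.

Let $P$ be a detour with a single row.
If $h\notin D(P)$, this row has weight two by the last remark.
Otherwise $D(P)\neq\{h\}$, as there are no parallel rows.
So $P$ can serve as one of the~$P_i$, and its row again has weight two.

Let $B$ be a bridge.
If $h\notin D_B$, some hinge $z$ has exactly one end in~$D_B$.
One attachment is $\pm e_z$, and each of the others vanishes at $z$ and differs from it in at most two entries.
So all attachments are signed unit vectors.
If $h\in D_B$, two hinges at~$h$, say $z_1$ and~$z_2$, have exactly one end in~$D_B$.
Then $\{u_0,u_r\}=\{\pm e_{z_1},\pm e_{z_2}\}$.
The entries of an attachment at $z_1,z_2$ depend only on its coordinate at~$h$, so they agree with those of $u_0$ or~$u_r$.
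By Lemma~\ref{lem:bridge}(3), there is no further attachment.

Hence every row other than $h$ has weight two.
Sign the columns so that $h=\sum_{j\in T}e_j$.
Contracting a path from $j\in T$ to $j'\in T$ with no inner vertex in $T$ gives a row $\pm(e_j\pm e_{j'})$.
It cannot clash with~$h$, so it is $\pm(e_j+e_{j'})$.
\end{proof}

\begin{proposition}\label{prop:necklace}
If $\Gamma$ has maximum degree at most two, then, up to equivalence, $A$ represents a necklace that satisfies \textup{(N1)}, and satisfies \textup{(N2)} for every choice of induced routes.
\end{proposition}
\begin{proof}
\emph{The construction.}
The components of $\Gamma$ are paths $\Pi_1,\ldots,\Pi_q$.
For a component $\Pi=(a_1,\ldots,a_p)$, put
$$
y_j=\tfrac12(a_1+\cdots+a_j-a_{j+1}-\cdots-a_p)\qquad(0\leq j\leq p).
$$
Call $y_0$ and $y_p=-y_0$ its poles.
A terminal vanishes on the hinges of $\Pi$ exactly when its $\Pi$-part is a pole.
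So each odd row, and each $e_j$ with $j\in C$ not a hinge, is a sum of poles, one from each component.
For the hinge $z=a_ja_{j+1}$, one of $\pm e_z$ is the sum of $y_j$ and poles of the other components.

Let $B$ be a bridge with $D_B\subseteq\Pi$.
By Lemma~\ref{lem:bridge}(2), its attachments have a common part $d_B$ outside~$\Pi$, which is a sum of poles.
Negating the columns of $B$ negates its attachments.
We claim that, after doing so if necessary, every attachment has the form $y_j+d_B$.
If $D_B=\Pi$, the nested end segments in Lemma~\ref{lem:bridge}(1) are all initial or all final, which gives the claim.
Otherwise, by symmetry, let $D_B$ start at $a_{j+1}$ with $j>0$.
By Lemma~\ref{lem:bridge}(3), we may assume that $u_0=\pm e_z$ for $z=a_ja_{j+1}$.
Since $u_0$ has coordinates $-\frac12$ on~$D_B$, its $\Pi$-part is~$y_j$.
The other attachments vanish at~$z$, so their end segments contain~$a_{j+1}$.
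This proves the claim.

For a column $w$ of~$B$, put $y_w=e_w-d_B$.
Let the vertices of $G_i$ be the $y_j$ of~$\Pi_i$ and the $y_w$ of the bridges with $D_B\subseteq\Pi_i$.
By~\eqref{eq:sum} and the claim, each even row is the difference of two vertices of one~$G_i$; these rows are the edges.
The points are the odd rows and the suitably signed unit vectors.
This is a necklace, and each $x^v$ is a signed unit vector.
The natural map from $\cE$ to $\R^{C\cup Q}$ is onto, and $\dim\cE=|L|+|Q|$.
So it is an isomorphism, and $A$ represents the necklace up to signs.

All unions of spanning trees of the $G_i$ generate the same lattice.
One of them contains $L$ and has a block triangular matrix of determinant~$\pm2$.
So each has determinant~$\pm2$, and hence a unique dependency over~$\F_2$.
For any routes~$R_i$, the oriented sum of their edges is $\sum_{a\in L}a$, which is zero modulo two.
By Lemma~\ref{lem:mod2}, their union $L'$ is a lace.

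\emph{Condition \textup{(N1)}.}
Let $vv'$ be an edge with no end on the routes.
The signed unit vectors $x^v$ and $x^{v'}$ are not in the span of~$L'$, so their columns lie outside~$C(L')$.
The row $v-v'$ differs from $x^v-x^{v'}$ by the difference of the two colors, viewed as sums of poles, and this vector lies in the span of~$L'$.
By Corollary~\ref{cor:rows}(1), it is zero.
Thus $vv'$ is not bichromatic.

\emph{Condition \textup{(N2)}.}
Let the routes be induced, and suppose that $H^*$ has a minimal non-thin submatrix~$K$.
It is square and nonsingular, say of order~$k$.
Any two of its rows differ in at least two entries, since otherwise $\det K$ is zero or $\pm2$ times a smaller minor.
The same holds for its columns.

For each row of $K$ that is not a point, fix an edge $wv$ that gives rise to it, with $v$ on~$R_i$.
We say that the row \emph{uses} the component of $G_i-V(R_i)$ containing~$w$.
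By~(N1), each such component has a single color.

We claim that no component $Y$ is used twice.
Suppose that it is used at $v$ and at a later vertex $v'$ of~$R_i$.
At least two columns of $K$ lie between $v$ and~$v'$; let $e,e'$ be the first two.
These columns differ in at least two rows, and the $i$th coordinates of those rows lie between $e$ and~$e'$.
There is a route through $Y$ that misses all other components and all vertices of $R_i$ strictly between $v$ and~$v'$.
By~(N1), these vertices, and the components other than $Y$ adjacent to them, have a common color.
So the remaining coordinates of each of our two rows form either this color or the color of~$Y$.
The two rows are different in~$K$, so one of them has the color of~$Y$.
It differs from the row at $v$ only in column~$e$, a contradiction.

Let $F$ consist of the edges of $L'$ that are not columns of~$K$, a spanning tree of each component, and one edge from each component to its route.
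If the component is used, choose the fixed edge~$wv$.
Adding the columns of $K$ to $F$ gives a union of spanning trees.
Modulo~$F$, each row $x$ of $K$ is congruent both to a point and to $\frac12\sum_eK_{xe}\,e$, with the edges oriented along the routes.
So $F$ and these $k$ points have determinant $\pm2^{1-k}\det K$.
The points are odd and $F$ is independent over~$\F_2$, so this set of rows and signed unit vectors contains no lace.
It is therefore totally unimodular.
Hence $|\det K|=2^{k-1}$, contrary to the choice of~$K$.
\end{proof}

\section{The classification}\label{sec:proof}

It remains to treat matrices with no zero entry.
Choose an entry of a $\pm1$ matrix~$H$, and change signs so that its row and column consist of ones.
The rest of $H$ is then $\one\one^{\sfT}-2M$ for a $0,1$ matrix~$M$, the \emph{core} at that entry.
Pivoting on the entry gives~$-2M$.
Hence $H$ is thin if and only if all its cores are totally unimodular.
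It follows that a minimal non-thin matrix has minimally non-totally unimodular cores.
By~\eqref{eq:camion}, it satisfies the hypothesis of the following theorem.

\begin{theorem}[{Choi and Vall\'ee~\cite[Corollary~1.2]{CV}}]\label{thm:CV}
Let $K$ be a $\pm1$ matrix of order $k$ with $|\det K|=2^k$, all of whose nonzero minors of order $j<k$ have absolute value $2^{j-1}$.
Then $K$ is equivalent to $H_4$ or~$H_6$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Thin matrices are totally equimodular.
So are $S_8$ and $H_6$, because their square submatrices that miss a column are thin.
For $S_8$ this holds since $0,1$ matrices of order two are totally unimodular, and for $H_6$ see~\cite{CV}.

Let $H$ be totally equimodular and not thin, and let $K=H[I,J]$ be any minimal non-thin submatrix.
We claim that $J$ contains every column.
Let $j'\notin J$.
By Lemma~\ref{lem:columns}(1), applied to the core of $H$ at an entry of~$K$, we may assume that $j'$ agrees on $I$ with a column $j\in J$.
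Some row $b$ distinguishes $j$ from~$j'$.
For $r\in I$ and $j_0\in J-j$, apply Lemma~\ref{lem:columns}(2) to the core at $(r,j_0)$.
It shows that $b$ and $r$ are parallel on $J-j$.
As $r$ is arbitrary, $K$ has rank at most two, a contradiction.

By Theorem~\ref{thm:CV}, either $H$ has four columns and is equivalent to a row submatrix of~$S_8$, or we may assume that $H$ is $H_6$ with additional rows.
In the second case, the claim shows that $H$ contains no Hadamard matrix of order four.

Label the columns $0,\ldots,5$, and encode a row by the set of its negative entries, up to complementation.
The rows of $H_6$ are $\emptyset,12,23,34,45,15$.
They are permuted by the rotation $(1\,2\,3\,4\,5)$ and by
$$
\sigma(U)=\pi(U\mathbin{\triangle}12),\qquad\text{where }\pi=(0\,4)(3\,5).
$$
Each line of the following table gives a Hadamard matrix of order four.
\begin{center}
\renewcommand{\arraystretch}{1.15}
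\begin{tabular}{ccc}
\toprule
additional rows & rows of $H_6$ & columns\\
\midrule
$13$ & $\emptyset,\ 12,\ 23$ & $0123$\\
$01$ & $\emptyset,\ 12,\ 15$ & $0125$\\
$0$ & $12,\ 23,\ 45$ & $0134$\\
$134$ & $12,\ 23,\ 45$ & $0134$\\
$1$ and $2$ & $34,\ 45$ & $1235$\\
\bottomrule
\end{tabular}
\end{center}
The first four lines and their rotations leave only ten possible additional rows, namely $p_i=\{i\}$ and $q_i=\{i-1,i,i+1\}$, with indices in $\{1,\ldots,5\}$ taken modulo five.
Form the Petersen graph with edges $p_ip_{i+1}$, $p_iq_i$, and $q_iq_{i+2}$.
The map $\sigma$ acts on it as the automorphism $(p_1\,p_2)(p_3\,q_1)(p_4\,q_4)(p_5\,q_2)$.
Together with the rotation, it generates a group that is transitive on vertices and on edges.
By the last line of the table, the additional rows form a stable set.

The maximal stable sets of the Petersen graph are the ten neighborhoods of vertices and the five rotations of $\{p_1,p_3,q_4,q_5\}$.
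Up to our symmetries they are $\{p_1,p_3,q_2\}$ and $\{p_1,p_3,q_4,q_5\}$, which give $S_9$ and~$S_{10}$.

Conversely, consider a set of rows of $S_9$ or $S_{10}$ that is not contained in~$H_6$.
By symmetry, we may assume that it contains $p_1$ and no neighbor of~$p_1$.
After column $1$ is negated, $p_1$ consists of ones, and the other rows are among
$$
1,\ 2,\ 123,\ 134,\ 145,\ 5,\ 13,\ 14,\ 23,\ 1234,\ 1345,\ 45.
$$
All of these are intervals in the order $0,2,3,1,4,5$.
Subtracting the row of ones from the others shows that a minor of order $k$ through that row is $(-2)^{k-1}$ times a minor of an interval matrix.
Interval matrices are totally unimodular, so $S_9$ and $S_{10}$ are totally equimodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed matrices are totally equimodular by Lemma~\ref{lem:easy}, Proposition~\ref{prop:sufficient}, and Theorem~\ref{thm:sign}.
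Conversely, let $A$ be irreducible and totally equimodular, but not totally unimodular.
If $A$ has no zero entry, then Theorem~\ref{thm:sign} gives (5) or~(6).
Otherwise $A$ is closed by Proposition~\ref{prop:closed}.
If every row has weight two, we have~(2).
If not, Propositions~\ref{prop:tetra} and~\ref{prop:necklace} give (3) or~(4).
\end{proof}

We also know where these matrices can be glued in Proposition~\ref{prop:sum}.
In a totally unimodular matrix, all rows are free.
In any other irreducible totally equimodular matrix with a zero entry, the free rows are the odd rows, by Corollary~\ref{cor:rows}.
In the remaining case any two rows clash, so no row is free.

\begin{proof}[Proof of Corollary~\ref{cor:recognition}]
Scale the rows to obtain a $0,\pm1$ matrix~$A$, and reject if this is impossible.
We decide total equimodularity recursively, and return the free rows when the answer is positive.
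The components of the support graph are treated separately.
A separation of a connected matrix is a $2$-separation of the matroid represented by $[I\mid A]$, and can be found in polynomial time by matroid intersection; see~\cite[Section~20.1]{Schrijver}.
If there is one, apply Proposition~\ref{prop:sum}.
If $\ell$ counts lines, then $\ell(A)-2$ is the sum of the positive integers $\ell(A')-2$ and $\ell(A'')-2$.
So there are only linearly many recursive calls.

Now let $A$ be irreducible.
Its free rows were described above, so we only need to test the six classes.
Total unimodularity can be tested in polynomial time~\cite{Seymour,Schrijver}.
This handles~(1), and also~(5) by testing all cores.
Classes (2) and (6) are immediate.

For~(3), sign the columns so that $h$ is nonnegative.
Call a cycle balanced if some $\pm1$ combination of its edges vanishes.
For each pair $j,j'\in T$, delete the other two vertices of $T$ from the graph and add a new edge $e_j+e_{j'}$.
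We must check that every cycle through this edge is balanced.
By Menger's theorem, this holds exactly when all cycles in its block are balanced, which can be checked with a spanning tree.

If all these tests fail, then $A$ is totally equimodular only if Proposition~\ref{prop:necklace} applies.
We carry out its construction, and reject if any step fails.
A lace is found by deleting lines as long as the matrix is not totally unimodular.
If it does not satisfy~\eqref{eq:choice}, a flow computation in $G$ gives a detour $P$ through a row of weight at least three, and we replace $L$ by~$L_P$.
The bridges and their attachments are found by graph search and linear algebra.
All hinges come from the detours with a single row and from one detour between $u_0$ and $u_r$ in each bridge.
This determines $\Gamma$ and the necklace.

Finally, we verify that $A$ represents this necklace up to equivalence.
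We test (N1) by deleting the ends of each bichromatic edge in turn.
We choose shortest routes and test (N2) on the cores of~$H^*$, which has at most one row for each point or edge.
If these checks succeed, $A$ is totally equimodular by Proposition~\ref{prop:sufficient}.
If $A$ is totally equimodular, they succeed by Proposition~\ref{prop:necklace}.
\end{proof}

\end{document}
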